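\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\lin}{\Lambda^{\mathrm{lin}}}
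\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Polynomial patterns of complexity one]{Multidimensional polynomial patterns of complexity one over finite fields: power-saving bounds and counting estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a counting estimate with a power-saving error for multidimensional progressions in $\F_p^D$ along pairwise independent polynomials that satisfy no quadratic relation. This extends a theorem of Kuca on linearly independent polynomials. In dimension one it covers every progression of algebraic complexity at most one, for which only sub-polynomial savings were known in general. As a consequence, we obtain power-saving bounds for sets lacking $x,\ x+P(n),\ x+Q(n),\ x+P(n)+Q(n)$ with $P,Q$ linearly independent, as well as longer and multidimensional versions of this pattern. The proof uses no nilsequences. Its ingredients are: (1) an inverse theorem for the $U^3$ norm with polynomial bounds, phrased in terms of approximate homomorphisms; (2) an equidistribution theorem for the resulting approximate quadratics, based on multiplicative differencing and a rigidity lemma; and (3) a degree lowering argument that runs on approximate quadratics in place of eigenfunctions.
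\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bv_1,\ldots,\bv_\ell\in\Z^D$ be nonzero vectors and let $p_1,\ldots,p_\ell\in\Z[n]$ have zero constant terms. By the theorem of Bergelson and Leibman \cite{BL}, dense subsets of $\F_p^D$ contain progressions
\begin{equation}\label{E:pattern}
\bx,\ \bx+\bv_1p_1(n),\ \ldots,\ \bx+\bv_\ell p_\ell(n)
\end{equation}
with $n\neq0$. When the polynomials are linearly independent, density $p^{-c}$ is enough. This was proved by Peluse \cite{Pel} for $D=1$, following work on three-term patterns such as \cite{BC,DLS}, and by Kuca \cite{Ku} for all $D$, following \cite{HLY}. Since then, Li, Shen, Truong and Wu \cite{LSTW} have improved the exponent for $\ell=2$. He and Shao \cite{HS} have replaced the $\bv_jp_j$ by vector polynomials whose coordinates span linearly independent spaces; for the patterns \eqref{E:pattern}, their hypothesis is again linear independence.

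Much weaker results are available once the polynomials are linearly dependent. Power-saving counts are known for special families built from arithmetic progressions \cite{Ku1}, but not for the pattern
\begin{equation}\label{E:parallelogram}
x,\ x+P(n),\ x+Q(n),\ x+P(n)+Q(n)
\end{equation}
with $P,Q$ linearly independent. For sets lacking \eqref{E:parallelogram}, Leng first obtained an iterated logarithmic saving \cite{Le1} and then the density bound $\exp(-(\log p)^c)$ \cite{Le2}. We give a power saving for a class of patterns that includes both \eqref{E:parallelogram} and the linearly independent progressions.

\begin{theorem}\label{T:bounds}
Let $\bw_1,\ldots,\bw_k\in\Z^D$ be nonzero. For $i\in[k]$, let $\CP_i,\CQ_i$ be finite lists of integer polynomials with zero constant terms, with $\CP_i$ nonempty. Suppose that the members of all these lists, together with the products $PQ$ for $P\in\CP_i$, $Q\in\CQ_i$, $i\in[k]$, are linearly independent. Then there are $c,C>0$ such that every subset of $\F_p^D$ of size at least $Cp^{D-c}$ contains all the points
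\[
\bx+\bw_i\big(P(n)+Q(n)\big),\qquad i\in[k],\quad P\in\CP_i\cup\{0\},\quad Q\in\CQ_i\cup\{0\},
\]
for some $\bx\in\F_p^D$ and $n\in\F_p\setminus\{0\}$.
\end{theorem}

If every $\CQ_i$ is empty, these are the patterns of \cite[Theorem 1.1]{Ku}. The theorem also covers \eqref{E:parallelogram}, and patterns such as
\[
(x_1,x_2),\ (x_1+n,x_2),\ (x_1+n^2,x_2),\ (x_1+n+n^2,x_2),\ (x_1,x_2+n^4).
\]

Theorem \ref{T:bounds} comes from a counting estimate that holds in much greater generality. Write $p_j(n)=\sum_{k=1}^da_{jk}n^k$ and $L_j(y)=\sum_{k=1}^da_{jk}y_k$. We compare the operators
\begin{align*}
\Lambda(f_0,\ldots,f_\ell)&=\E_{\bx\in\F_p^D}\E_{n\in\F_p}f_0(\bx)\prod_{j=1}^\ell f_j(\bx+\bv_jp_j(n)),\\
\lin(f_0,\ldots,f_\ell)&=\E_{\bx\in\F_p^D}\E_{y\in\F_p^d}f_0(\bx)\prod_{j=1}^\ell f_j(\bx+\bv_jL_j(y)).
\end{align*}

\begin{definition}
Partition $[\ell]$ into \emph{classes}, with $i,j$ in the same class when $\bv_i=\bv_j$. For each class $I$, put
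\[
\CN_I=\Big\{\alpha\in\Q^\ell:\ \sum_{j\in I}\alpha_jp_j\in\spn(p_i:i\notin I)\Big\},
\]
and put
\[
\CN=\Big\{\alpha\in\Q^\ell:\ \sum_{j=1}^\ell\alpha_jp_j^2\in\spn(p_1,\ldots,p_\ell)\Big\}.
\]
The pattern \eqref{E:pattern} is \emph{quadratically independent} if $\CN\cap\bigcap_I\CN_I=\{0\}$.
\end{definition}

Parallel vectors can always be made equal by rescaling the polynomials. The condition holds in each of the following cases.
\begin{enumerate}
\item The polynomials are linearly independent. Then $\bigcap_I\CN_I=\{0\}$.
\item $D=1$, all $\bv_j=1$, and the progression has algebraic complexity at most one in the sense of \cite{Ku3}. This means that polynomials $Q_j$ with $Q_0(x)+\sum_jQ_j(x+p_j(n))=0$ must have degree at most one. Differentiating in $x$ and comparing coefficients shows that the two conditions are in fact equivalent here.
\item The directions are arbitrary and $\CN=\{0\}$. An example is $n^2,\ n^3,\ n^2+n^3$.
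\end{enumerate}

\begin{theorem}\label{T:count}
Suppose that \eqref{E:pattern} is quadratically independent. Suppose also that either $p_1,\ldots,p_\ell$ are pairwise linearly independent or $\bv_1=\cdots=\bv_\ell$. Then there are $c,C>0$ such that
\[
|\Lambda(f_0,\ldots,f_\ell)-\lin(f_0,\ldots,f_\ell)|\le Cp^{-c}
\]
for all primes $p$ and all $1$-bounded $f_0,\ldots,f_\ell:\F_p^D\to\C$.
\end{theorem}

For linearly independent polynomials, $\lin$ is the main term of \cite[Theorem 1.2]{Ku}. In case (2), the comparison was proved by Kuca with error $o(1)$ \cite{Ku2,Ku3}, and it is used in that form in the recent work \cite{SZ}. Altman and Sawhney \cite{AS} obtained the error $\exp(-c(\log\log p)^c)$ for a larger class of one-dimensional patterns. We know of no earlier quantitative result in case (3) for dependent polynomials and general directions. Theorem \ref{T:bounds} cannot extend to all the patterns of Theorem \ref{T:count}, since these include $x,\ x+n,\ x+2n$, to which Behrend's construction applies.

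Our last result shows that quadratic independence is the natural hypothesis. It is a statement about true complexity in the sense of Gowers and Wolf \cite{GW}. For systems of linear forms, polynomial bounds of this kind are due to Manners \cite{Man}.

\begin{theorem}\label{T:control}
Under the assumptions of Theorem \ref{T:count}, there are $c,C>0$ such that
\[
|\Lambda(f_0,\ldots,f_\ell)|\le C\min_{j\in[\ell]}\norm{f_j}_{U^2(\bv_j)}^c+Cp^{-c}
\]
for all $1$-bounded functions. Conversely, suppose that the distinct vectors among $\bv_1,\ldots,\bv_\ell$ are linearly independent and that \eqref{E:pattern} is not quadratically independent. Then for all large $p$ there are $1$-bounded functions with $\Lambda(f_0,\ldots,f_\ell)=1$ and $\norm{f_j}_{U^2(\bv_j)}=p^{-1/4}$ for some $j\in[\ell]$.
\end{theorem}

Our exponents are not explicit and, unlike those of \cite{Ku,HS}, they may depend on the coefficients of the polynomials. We do not treat the general vector polynomials of \cite{HS}, nor the patterns of higher complexity covered by \cite{AS}.

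The proof starts from Kuca's theorem that some norm $U^s(\bv_j)$ controls $\Lambda$. Degree lowering \cite{Pel,PP,Ku} then reduces the problem to functions that behave quadratically on lines. Earlier work describes such functions by nilsequences, and this is where the power saving is lost. We use three new steps instead.

First, we describe a quadratic function by its \emph{symbol}, a map $\psi:\F_p\to\F_p$ that is additive up to a small set of errors. In this language the $U^3$ inverse theorem holds with polynomial bounds, and it gives a pointwise formula for the function at a long sum of arguments.

Second, we substitute $n=m_1+\cdots+m_r$ in that formula and apply the Cauchy--Schwarz inequality in the \emph{multiplicative} group. This isolates one pair of monomials and shows that certain combinations of symbols almost commute with many dilations. A rigidity lemma forces these combinations to be essentially linear, and then the Weil bound applies.

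Third, differencing along each direction in turn supplies the constraints $\CN_I$.

\subsection{Outline}
Section \ref{S:hom} treats approximate homomorphisms, and Section \ref{S:quad} proves the inverse theorem. Section \ref{S:equi} contains the equidistribution results. We lower the degree in Section \ref{S:DL} and deduce the main theorems in Section \ref{S:proofs}. Appendix \ref{S:app} lists the standard tools that we use.

\subsection{Notation and conventions}
The pattern is fixed, implied constants may depend on it, and $p$ is large in terms of it. In particular, the finitely many rational matrices below can be reduced modulo $p$ without changing their ranks, and we use the same names for $\CN,\CN_I$ and their reductions. We set $\bv_0=\mathbf 0$ and $p_0=0$.

Throughout, $K$ is a parameter with $2\le K\le p^c$ for a sufficiently small $c>0$. A quantity is \emph{large} if it is at least $K^{-O(1)}$. A property holds for \emph{many} elements of a set if it holds for a large proportion of them. We replace $K$ by $K^{O(1)}$ only boundedly many times, so a single $c$ suffices.

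We write $e_p(t)=e^{2\pi it/p}$, $\CC z=\bar z$, $\langle f,g\rangle=\E f\bar g$ and $\widehat f(\xi)=\E_yf(y)e_p(-\xi\cdot y)$. We put $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and for a tuple $h$ we let $\Delta_h$ denote the composition. The norm $U^s$ on $\F_p$ is the usual Gowers norm, and $\norm f_{U^s(\bv)}^{2^s}$ is the average over $\bx$ of $\norm{t\mapsto f(\bx+t\bv)}_{U^s}^{2^s}$. For tuples $h^0,h^1$ of length $r$ and $\omega\in\{0,1\}^r$, we set $h^\omega=(h_1^{\omega_1},\ldots,h_r^{\omega_r})$.

\section{Approximate homomorphisms}\label{S:hom}

\subsection{Basic definitions and properties}
We call a map $\psi:\F_p\to\F_p$
\begin{itemize}
\item \emph{$K$-small} if it takes at most $K$ values;
\item \emph{$K$-linear} if $a\mapsto\psi(a)-ca$ is $K$-small for some $c\in\F_p$;
\item \emph{$K$-additive} if $\psi(a+b)-\psi(a)-\psi(b)$ takes at most $K$ values.
\end{itemize}
Each property passes from $\psi$ to $a\mapsto\mu\psi(\lambda a)$. Each also passes to sums, with the parameters multiplying. If $\psi$ is $K$-additive and $c_1,\ldots,c_r$ are fixed integers, then
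\begin{equation}\label{E:integer}
\psi\Big(\sum_ic_ia_i\Big)-\sum_ic_i\psi(a_i)\quad\text{takes }K^{O(1)}\text{ values.}
\end{equation}

We shall use Ruzsa's covering argument: if $A\subset\F_p$ is nonempty and $T$ is maximal such that the sets $t+A$, $t\in T$, are disjoint, then $|T|\le p/|A|$ and $\F_p=T+A-A$.

\begin{lemma}\label{L:small}
A $K$-additive map that is constant on a set of density at least $1/K$ is $K^3$-small.
\end{lemma}
\begin{proof}
Let $A$ be the set, take $T$ as above, and let $X$ be the set of values of $\psi(a+b)-\psi(a)-\psi(b)$. Every $z$ satisfies $z+a'=t+a$ with $t\in T$ and $a,a'\in A$. Hence $\psi(z)\in\psi(T)+X-X$.
\end{proof}

\begin{lemma}\label{L:extension}
Suppose that $B\subset\F_p$ and that the graph of $\phi:B\to\F_p$ contains at least $p^3/K$ additive quadruples. Then some $K^{O(1)}$-additive map agrees with $\phi$ on at least $K^{-O(1)}p$ points of $B$.
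\end{lemma}
\begin{proof}
By Lemma \ref{L:BSG}, the graph has a subset $\Gamma$ with $|\Gamma|\ge K^{-O(1)}p$ and $|4\Gamma-3\Gamma|\le K^{O(1)}|\Gamma|$. Let $A$ be its projection to the first coordinate, take $T$ as above, and put $T'=T\times\{0\}$. For each $z$, choose a representation $z=t+a-a'$ and set $\psi(z)=\phi(a)-\phi(a')$. Then $(z,\psi(z))\in T'+\Gamma-\Gamma$. Therefore
\begin{align*}
(0,\psi(z+z')-\psi(z)-\psi(z'))&\in T'-T'-T'+3\Gamma-3\Gamma&&(z,z'\in\F_p),\\
(0,\psi(a)-\phi(a))&\in T'+\Gamma-2\Gamma&&(a\in A).
\end{align*}
Since $\Gamma$ is a graph, its vertical translates are disjoint. So a set $Z$ contains at most $|Z+\Gamma|/|\Gamma|$ points of the form $(0,\epsilon)$, and this is $K^{O(1)}$ for both sets on the right. Thus $\psi$ is $K^{O(1)}$-additive, and $\psi-\phi$ takes $K^{O(1)}$ values on $A$. Subtract the most popular of these values from $\psi$.
\end{proof}

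\subsection{Rigidity under dilations}
The next lemma rests on the fact that $\F_p$ has no nontrivial automorphisms or derivations. The device of closing a set of approximate symmetries under the field operations comes from sum-product theory \cite{BKT}.

\begin{lemma}[Rigidity]\label{L:rigid}
Let $\psi$ be $K$-additive. Suppose that for more than $\sqrt p$ values of $\lambda\in\F_p$ there are $\mu,c\in\F_p$ such that $a\mapsto\psi(\lambda a)-\mu\psi(a)-ca$ is $K$-small. Then $\psi$ is $K^{O(1)}$-linear.
\end{lemma}
\begin{proof}
Let $\gamma(a)$ be the column vector $(a,\psi(a))$. Call a matrix $M=\left(\begin{smallmatrix}\lambda&0\\c&\mu\end{smallmatrix}\right)$ \emph{$L$-good} if $\gamma(\lambda a)-M\gamma(a)$ takes at most $L$ values. The identity is $1$-good. Sums, differences and products of two $L$-good matrices are $KL^2$-good, and the inverse of an invertible $L$-good matrix is $L$-good.

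Suppose that an $L$-good matrix is singular and nonzero. If exactly one of $\lambda,\mu$ vanishes, the definition shows directly that $\psi$ is $L$-linear. If both vanish, then $c\ne0$ and so $L\ge p$, in which case every map is $L$-linear. We may therefore assume that each $K^{O(1)}$-good matrix constructed below is zero or invertible.

Let $S$ be the given set of dilations, and let $\lambda\in\F_p$. Since $|S|^2>p$, the map $(s,s')\mapsto s-\lambda s'$ is not injective on $S^2$. Hence $\lambda=(s_1-s_2)/(s_3-s_4)$ with $s_i\in S$ and $s_3\ne s_4$. Performing the same operations on the corresponding matrices gives a $K^{O(1)}$-good matrix $M_\lambda$ with upper left entry $\lambda$. The matrices $M_0$ and $M_{\lambda+1}-M_\lambda-\mathrm{Id}$ are $K^{O(1)}$-good and singular, so they vanish. Thus $M_\lambda=\lambda\,\mathrm{Id}$. In other words, for some $L=K^{O(1)}$ and every $\lambda$, the map $a\mapsto\psi(\lambda a)-\lambda\psi(a)$ is $L$-small.

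By the Cauchy--Schwarz inequality, for each $\lambda$ there are at least $p^2/L-p\ge p^2/2L$ pairs $a\ne a'$ with
\[
\psi(\lambda a)-\psi(\lambda a')=\lambda(\psi(a)-\psi(a')).
\]
So one such pair works for at least $p/2L$ values of $\lambda$. Put $c=(\psi(a)-\psi(a'))/(a-a')$. At the corresponding points $z=\lambda(a-a')$, additivity shows that $\psi(z)-cz$ takes at most $K$ values. Hence $\psi(z)-cz$ is constant on a set of density at least $1/2KL$, and Lemma \ref{L:small} applies.
\end{proof}

For $e=(e',e'')\in\Z^2$ and $t\in\F_p^*$, define
\[
\partial^e_t\psi(a)=\psi(a)-t^{e''}\psi(t^{e'}a).
\]
These operators commute, and they send $K$-additive maps to $K^2$-additive maps.

\begin{corollary}\label{C:rigid}
Fix nonzero $e_1,\ldots,e_R\in\Z^2$, and let $\psi$ be $K$-additive. If $\partial^{e_1}_{t_1}\cdots\partial^{e_R}_{t_R}\psi$ is $K$-linear for a proportion at least $1/K$ of all $t\in(\F_p^*)^R$, then $\psi$ is $K^{O(1)}$-linear.
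\end{corollary}
\begin{proof}
Let $R=1$ and $e_1=(e',e'')$. If $e'\ne0$, then $t^{e'}$ takes more than $\sqrt p$ values on the given set, and Lemma \ref{L:rigid} applies. If $e'=0$, then $\partial_t^{e_1}\psi=(1-t^{e''})\psi$, and some $t$ in the set has $t^{e''}\neq1$.

For general $R$, there are many $(t_1,\ldots,t_{R-1})$ for which many $t_R$ belong to the given set. For these, the case $R=1$ shows that $\partial^{e_1}_{t_1}\cdots\partial^{e_{R-1}}_{t_{R-1}}\psi$ is $K^{O(1)}$-linear. We conclude by induction.
\end{proof}

\section{Approximate quadratics}\label{S:quad}

\subsection{Definitions and first properties}
A function of variables $y_1,\ldots,y_r$ is \emph{$K$-split} if it can be written as a finite sum $\sum_\theta c_\theta\prod_iu_{\theta,i}(y_i)$ with $1$-bounded $u_{\theta,i}$ and $\sum_\theta|c_\theta|\le K$. An average of $K$-split functions is $K$-split, and under products the parameters multiply.

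We record two observations. Summing over the values of $\eta$ shows that
\begin{equation}\label{E:split}
e_p(\eta(y)\cdot y')\text{ is $K$-split in }(y,y')\text{ whenever $\eta$ takes at most $K$ values.}
\end{equation}
Also, if $G:\F_p^d\to\C$ satisfies $G(y+y')=\sum_\theta c_\theta u_\theta(y)u'_\theta(y')$ with $1$-bounded $u_\theta,u'_\theta$, then
\begin{equation}\label{E:algebra}
\widehat G=\sum_\theta c_\theta\,\widehat{u_\theta}\,\widehat{u'_\theta},\qquad\text{and so}\qquad\sum_\xi|\widehat G(\xi)|\le\sum_\theta|c_\theta|
\end{equation}
by Parseval's identity.

From now on we fix $N=\binom{3d}{d}\ge3$.

\begin{definition}\label{D:quad}
A $1$-bounded function $g:\F_p\to\C$ is \emph{$K$-quadratic with symbol $\psi$} if $\psi$ is $K$-additive and
\[
g(y_1+\cdots+y_N)=e_p\Big(\sum_{i<j}\psi(y_i)y_j\Big)A(y_1,\ldots,y_N)
\]
for a $K$-split function $A$.
\end{definition}

Setting the last variables to zero gives the same formula with any smaller number of variables. For example, $e_p(\alpha t^2+\beta t)$ is $1$-quadratic with symbol $a\mapsto2\alpha a$. The idea of testing Gowers norms on long sums against functions of few variables appears in work of Castro-Silva \cite{CS}. Here we need in addition an explicit formula for the two-variable factors.

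\begin{lemma}\label{L:quad}
Let $g$ be $K$-quadratic with symbol $\psi$.
\begin{enumerate}
\item Translates of $g$ are $K$-quadratic with symbol $\psi$, and $\bar g$ is $K$-quadratic with symbol $-\psi$. If $g'$ is $K'$-quadratic with symbol $\psi'$, then $gg'$ is $KK'$-quadratic with symbol $\psi+\psi'$.
\item If $\psi$ is $K'$-small, then $\sum_\xi|\widehat g(\xi)|\le KK'$.
\item There are weights $\kappa(\xi)\ge0$ with $\sum_\xi\kappa(\xi)\le K^2$ such that $|\widehat{\Delta_hg}(\xi-\psi(h))|\le\kappa(\xi)$ for all $h,\xi\in\F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For translates, shift $y_N$. The rest of (1) is immediate, and (2) follows from \eqref{E:split} and \eqref{E:algebra}.

For (3), apply the definition to $g(y+y')$ and to $g(h+y+y')$. The terms $\psi(y)y'$ cancel, leaving
\[
\Delta_hg(y+y')\,e_p\big(\psi(h)(y+y')\big)=\sum_\theta c_\theta u_\theta(h)u'_\theta(y)u''_\theta(y'),\qquad\sum_\theta|c_\theta|\le K^2.
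\]
By \eqref{E:algebra}, we may take $\kappa=\sum_\theta|c_\theta\,\widehat{u'_\theta}\,\widehat{u''_\theta}|$.
\end{proof}

\subsection{An inverse theorem with polynomial bounds}
The proof below begins as in Gowers's work \cite{Go}. Where that argument calls on Freiman's theorem, we take a power of an operator instead.

\begin{proposition}\label{P:inverse}
Let $f:\F_p\to\C$ be $1$-bounded with $\norm f_{U^3}\ge1/K$. Then there is a $K^{O(1)}$-quadratic function $g$ with $\langle f,g\rangle\ge K^{-O(1)}$.
\end{proposition}
\begin{proof}
We have $\norm f_{U^3}^8\le\E_a\max_\xi|\widehat{\Delta_af}(\xi)|^2$. So for many $a$ there is $\phi(a)$ for which $|\widehat{\Delta_af}(-\phi(a))|$ is large. By Lemmas \ref{L:Gowers} and \ref{L:extension}, there is a $K^{O(1)}$-additive $\psi$ that agrees with $\phi$ at many of these $a$. Hence, for some $b:\F_p\to\C$ of modulus one,
\[
\delta:=\E_{a,t}b(a)e_p(\psi(a)t)f(t)\overline{f(t+a)}\ge K^{-O(1)}.
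\]

Define the operators
\[
T_{\psi,b}F(x)=\E_ab(a)e_p\big(\psi(a)(x-a)\big)F(x-a),
\]
which preserve $1$-boundedness, and let $T=T_{\psi,b}$. Then $\langle Tf,f\rangle=\delta$, and so $\norm{T^*f}_2\ge\delta$. A change of variables gives $T^*=T_{\psi',b'}$, where
\[
\psi'(a)=-\psi(-a),\qquad b'(a)=\overline{b(-a)}\,e_p(\psi'(a)a).
\]
By \eqref{E:integer}, the map $\psi'-\psi$ is $K^{O(1)}$-small.

Put $g=(TT^*)^Nf$, a $1$-bounded function. The spectral measure of $f$ for the positive operator $TT^*$ has mass at most $1$. H\"older's inequality therefore gives
\[
\langle f,g\rangle\ge\langle f,TT^*f\rangle^N\ge\delta^{2N}.
\]

It remains to check that $g$ is $K^{O(1)}$-quadratic with symbol $\psi$. Expanding the first $N-1$ operators, we get
\[
g(x)=\E_{z_1+\cdots+z_N=x}\ \prod_{i=1}^Nb_i(z_i)\ e_p\Big(\sum_{i<j}\phi_i(z_i)z_j\Big),
\]
where each $b_i$ is $1$-bounded and each $\phi_i$ is $\psi$ or $\psi'$. Thus
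\[
g(y_1+\cdots+y_N)=\E_{z_1+\cdots+z_N=0}\ \prod_{i=1}^Nb_i(y_i+z_i)\ e_p\Big(\sum_{i<j}\phi_i(y_i+z_i)(y_j+z_j)\Big).
\]
For fixed $z$, the map $\eta_i(y_i)=\phi_i(y_i+z_i)-\psi(y_i)$ is $K^{O(1)}$-small, and
\[
\phi_i(y_i+z_i)(y_j+z_j)=\psi(y_i)y_j+\psi(y_i)z_j+\eta_i(y_i)(y_j+z_j).
\]
By \eqref{E:split}, the last two terms contribute a $K^{O(1)}$-split factor. Averaging over $z$ finishes the proof.
\end{proof}

\section{Equidistribution along polynomials}\label{S:equi}

For each of the spaces $\mathcal M=\CN,\CN_I$, fix a basis of $\mathcal M^\perp$ consisting of integer vectors. We say that a tuple of maps $\bpsi=(\psi_1,\ldots,\psi_\ell)$ is \emph{$K$-close to $\mathcal M$} if $\sum_jc_j\psi_j$ is $K$-small for every vector $c$ in that basis.

Quadratic independence says that these bases together span $\Q^\ell$. So under that assumption, if $\bpsi$ is $K$-close to $\CN$ and to every $\CN_I$, then each $\psi_j$ is $K^{O(1)}$-small. Our aim in this section is to establish these two kinds of closeness for the symbols of functions with a large count.

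\begin{example}
Take $n,\ n^2,\ n+n^2$ in dimension one. Here $\CN$ is spanned by $(1,0,0)$, so closeness to $\CN$ makes $\psi_2$ and $\psi_3$ small. The average over $n$ alone cannot control $\psi_1$, as the functions $e_p(t^2),\ e_p(-t),\ 1$ show. For the single class $I$, the space $\CN_I$ is spanned by $(1,1,-1)$. The average over $\bx$ will therefore make $\psi_1+\psi_3$ small.
\end{example}

\subsection{Averaging over $n$}

\begin{proposition}\label{P:equi}
Let $g_1,\ldots,g_\ell$ be $K$-quadratic with symbols $\psi_1,\ldots,\psi_\ell$. If
\[
\Big|\E_n\prod_{j=1}^\ell g_j(p_j(n))\Big|\ge1/K,
\]
then $\bpsi$ is $K^{O(1)}$-close to $\CN$.
\end{proposition}

\begin{proof}
For $k,k'\in[d]$, put $\psi_{kk'}=\sum_ja_{jk}a_{jk'}\psi_j$.

\smallskip
\textbf{Step 1: every $\psi_{kk'}$ is $K^{O(1)}$-linear.}
\smallskip

We use downward induction on $r=k+k'$. Fix $k,k'$, and assume the claim for all pairs with a larger sum. Substitute $n=m_1+\cdots+m_r$. At a cost of $O(1/p)$, we may average over $m\in(\F_p^*)^r$ only. We have
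\[
p_j(n)=\sum_\mu a_{j|\mu|}b_\mu m^\mu,
\]
where $\mu$ runs over the multi-indices with $1\le|\mu|\le d$ and $b_\mu$ is the multinomial coefficient. As $r\le2d$, there are at most $N$ such $\mu$.

Let $\mu_0$ and $\nu_0$ be the multi-indices with
\[
m^{\mu_0}=m_1\cdots m_k,\qquad m^{\nu_0}=m_{k+1}\cdots m_r.
\]
Choose a total order $\prec$ on the multi-indices with $\mu_0\prec\nu_0$. Definition \ref{D:quad} gives
\begin{equation}\label{E:expanded}
\prod_jg_j(p_j(n))=A\big((m^\mu)_\mu\big)\prod_{\mu\prec\nu}e_p\big(\phi_{\mu\nu}(m^\mu)m^\nu\big),
\end{equation}
where $A$ is $K^\ell$-split and
\[
\phi_{\mu\nu}(z)=b_\nu\sum_ja_{j|\nu|}\psi_j(a_{j|\mu|}b_\mu z).
\]
Each $\phi_{\mu\nu}$ is $K^{O(1)}$-additive. By \eqref{E:integer}, it differs from $b_\mu b_\nu\psi_{|\mu||\nu|}$ by a $K^{O(1)}$-small map. So it is enough to prove that $\phi:=\phi_{\mu_0\nu_0}$ is $K^{O(1)}$-linear.

We examine the other pairs $\mu\prec\nu$. Let $\Pi$ be the plane spanned by $\mu_0$ and $\nu_0$.

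If $|\mu|+|\nu|>r$, the induction hypothesis gives $\phi_{\mu\nu}(z)=cz+\eta(z)$ with $\eta$ a $K^{O(1)}$-small map. The corresponding factor in \eqref{E:expanded} is $e_p(cm^{\mu+\nu})e_p(\eta(m^\mu)m^\nu)$. By \eqref{E:split}, it is a sum of $K^{O(1)}$ products of $1$-bounded functions of single monomials.

If $|\mu|+|\nu|\le r$ and $(\mu,\nu)\ne(\mu_0,\nu_0)$, we claim that $\spn(\mu,\nu)$ does not contain $\Pi$. Otherwise $\mu=i\mu_0+i'\nu_0$ and $\nu=j\mu_0+j'\nu_0$ with nonnegative integer coefficients, and linear independence forces $i+j\ge1$ and $i'+j'\ge1$. Since
\[
(i+j)k+(i'+j')k'=|\mu|+|\nu|\le k+k',
\]
both sums equal $1$. This gives $\{\mu,\nu\}=\{\mu_0,\nu_0\}$, a contradiction.

Expanding \eqref{E:expanded} and applying the pigeonhole principle, we obtain
\[
\Big|\E_{m\in(\F_p^*)^r}e_p\big(\phi(m^{\mu_0})m^{\nu_0}\big)\prod_{i=1}^RB_i(m)\Big|\ge K^{-O(1)}.
\]
Here $R=O(1)$, and each $B_i$ is a $1$-bounded function of at most two monomials whose exponents span a space not containing $\Pi$. Choose $w_i\in\Z^r$ orthogonal to those exponents but not to $\Pi$; this choice can be made independently of $p$ and of the functions. Then $B_i$ is invariant under
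\[
m\mapsto t^{w_i}m:=(t^{w_{i1}}m_1,\ldots,t^{w_{ir}}m_r),\qquad t\in\F_p^*,
\]
and $e_i:=(w_i\cdot\mu_0,\ w_i\cdot\nu_0)$ is nonzero.

Replace $m$ by $t_1^{w_1}\cdots t_R^{w_R}m$ and average over $t\in(\F_p^*)^R$. Now $B_i$ does not depend on $t_i$. Apply Lemma \ref{L:box} in the variables $t_i$, then H\"older's inequality in $m$, and change variables. The pair $(a,b)=(m^{\mu_0},m^{\nu_0})$ is uniformly distributed on $(\F_p^*)^2$, so the result is
\[
\E_{t\in(\F_p^*)^R}\ \E_{a,b\in\F_p^*}e_p\big(b\cdot\partial^{e_1}_{t_1}\cdots\partial^{e_R}_{t_R}\phi(a)\big)\ge K^{-O(1)}.
\]
The average over $b$ is $O(1/p)$ unless the coefficient of $b$ vanishes. Hence, for many $t$, the map $\partial^{e_1}_{t_1}\cdots\partial^{e_R}_{t_R}\phi$ vanishes at many points. By Lemma \ref{L:small} it is then $K^{O(1)}$-small. Corollary \ref{C:rigid} shows that $\phi$ is $K^{O(1)}$-linear.

\smallskip
\textbf{Step 2: reduction to a polynomial phase.}
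\smallskip

Let $\mathsf A$ be the $d^2\times\ell$ matrix with entries $a_{jk}a_{jk'}$, and fix a rational matrix $\mathsf B$ with $\mathsf{ABA}=\mathsf A$. By Step 1, we have $\mathsf A\bpsi(a)=a\lambda+\eta(a)$, where $\lambda\in\F_p^{d^2}$ and $\eta$ takes $K^{O(1)}$ values. Put
\[
\alpha=\tfrac12\mathsf B\lambda,\qquad\bpsi'(a)=\bpsi(a)-2a\alpha.
\]
Then $\mathsf A\bpsi'=\mathsf{AB}\eta$ takes $K^{O(1)}$ values.

The function $g_j'(t)=g_j(t)e_p(-\alpha_jt^2)$ is $K$-quadratic with symbol $\psi_j'$. Define $G(y)=\prod_jg_j'(L_j(y))$ for $y\in\F_p^d$. Then $G(y+y')$ is a $K^\ell$-split function of $(y,y')$ multiplied by
\[
e_p\Big(\sum_{k'}y'_{k'}\sum_ja_{jk'}\psi'_j(L_j(y))\Big).
\]
By \eqref{E:integer}, the inner sum differs from $\sum_k(\mathsf A\bpsi')_{kk'}(y_k)$ by a quantity taking $K^{O(1)}$ values. So it takes $K^{O(1)}$ values itself. Now \eqref{E:split} and \eqref{E:algebra} give $\sum_\xi|\widehat G(\xi)|\le K^{O(1)}$. Moreover, $G$ is invariant under the common kernel of the $L_j$, so only characters of the form $e_p(\sum_j\beta_jL_j(y))$ occur in its Fourier expansion.

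We have
\[
\prod_jg_j(p_j(n))=G(n,\ldots,n^d)\,e_p\Big(\sum_j\alpha_jp_j(n)^2\Big).
\]
Hence there is $\beta\in\F_p^\ell$ for which $|\E_ne_p(\sum_j\alpha_jp_j(n)^2+\beta_jp_j(n))|$ is large. This polynomial has zero constant term, so it vanishes by the Weil bound. That is, $\alpha\in\CN$.

Finally, $\ker\mathsf A\subset\CN$, since a vector $\alpha'\in\ker\mathsf A$ satisfies $\sum_j\alpha'_jL_j^2=0$. So each basis vector $c$ of $\CN^\perp$ is a linear combination of the rows of $\mathsf A$. It follows that $c\cdot\bpsi=c\cdot\bpsi'$ is $K^{O(1)}$-small.
\end{proof}

\subsection{Averaging over $\bx$}
A function $f:\F_p^D\to\C$ is \emph{$K$-quadratic along $\bv$} if each map $t\mapsto f(\bx+t\bv)$ is $K$-quadratic with a symbol $\psi_\bx$ depending only on the line $\bx+\F_p\bv$. We regard the symbols as part of the data. Products, conjugates and translates carry the symbols given by Lemma \ref{L:quad}(1). For instance, $\Delta_\bw f$ is $K^2$-quadratic along $\bv$ with symbols $\psi_\bx-\psi_{\bx+\bw}$.

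\begin{proposition}\label{P:base}
Suppose that \eqref{E:pattern} is quadratically independent. For $j\in[\ell]$, let $f_j$ be $K$-quadratic along $\bv_j$ with symbols $\psi_{j,\bx}$. Put
\[
\CA(\bx)=\E_n\prod_{j=1}^\ell f_j(\bx+\bv_jp_j(n)),
\]
and let $E\subset\F_p^D$ be a set of density at least $1/K$ on which $|\CA|\ge1/K$. Then $E$ has a subset of large density on which all of $\psi_{1,\bx},\ldots,\psi_{\ell,\bx}$ are $K^{O(1)}$-small.
\end{proposition}

\begin{proof}
Call a class $I$ \emph{active} if $\psi_{j,\bx}$ is not the zero map for some $j\in I$ and some $\bx$. We induct on the number of active classes. If there are none, there is nothing to prove.

Write $\bpsi_\bx=(\psi_{j,\bx})_j$. By Proposition \ref{P:equi}, $\bpsi_\bx$ is $K^{O(1)}$-close to $\CN$ for every $\bx\in E$. Vectors in $\CN_I^\perp$ are supported on $I$, so $\bpsi_\bx$ is automatically close to $\CN_I$ when $I$ is inactive. It therefore suffices to prove the following claim and apply it to the active classes one after another.

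\smallskip
\emph{If $I$ is active and $E_0\subset E$ has large density, then $\bpsi_\bx$ is $K^{O(1)}$-close to $\CN_I$ for many $\bx\in E_0$.}
\smallskip

Let $\bv$ be the vector of the class $I$, and put $f_0=1_{E_0}\overline\CA$. Then $\Lambda(f_0,\ldots,f_\ell)$ is large. Shifting $\bx$ along $\bv$ and applying the Cauchy--Schwarz inequality in $(\bx,n)$, we get
\[
|\Lambda(f_0,\ldots,f_\ell)|^2\le\E_h\Lambda(\Delta_{h\bv}f_0,\ldots,\Delta_{h\bv}f_\ell)\le\E_{h,\bx}1_{E_0}(\bx)|\CA_h(\bx)|,
\]
where $\CA_h$ is defined like $\CA$ from the functions $\Delta_{h\bv}f_j$. So for many $h$, there are many $\bx\in E_0$ at which $|\CA_h(\bx)|$ is large.

For the functions $\Delta_{h\bv}f_j$, the class $I$ is inactive, and so are all the previously inactive classes. We may thus apply the induction hypothesis for each such $h$. It gives many pairs $(h,\bx)\in\F_p\times E_0$ at which $|\CA_h(\bx)|$ is large and all the symbols of the $\Delta_{h\bv}f_j$ are $K^{O(1)}$-small.

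Fix such a pair, and expand each function $t\mapsto\Delta_{h\bv}f_j(\bx+t\bv_j)$ in a Fourier series. For $j\notin I$, the coefficients have $\ell^1$ norm $K^{O(1)}$ by Lemma \ref{L:quad}(2). For $j\in I$, Lemma \ref{L:quad}(3) bounds the coefficient at $\xi_j-\psi_{j,\bx}(h)$ by a weight $\kappa_{j,\bx}(\xi_j)$ that does not depend on $h$. By the Weil bound, the terms of $\CA_h(\bx)$ for which
\[
\sum_{j\in I}(\xi_j-\psi_{j,\bx}(h))p_j+\sum_{j\notin I}\xi_jp_j\neq0
\]
contribute at most $K^{O(1)}p^{-1/2}$ in total. Extending vectors in $\F_p^I$ by zeros, we conclude that
\[
\sum_{\xi\in\F_p^I}\ \prod_{j\in I}\kappa_{j,\bx}(\xi_j)\cdot1\big[\xi-\bpsi_\bx(h)\in\CN_I\big]\ge K^{-O(1)}.
\]

For many $\bx\in E_0$, this inequality holds for many $h$. Fix such an $\bx$ and average over $h$. The total weight is at most $K^{2\ell}$, so there is a single $\xi$ with $\xi-\bpsi_\bx(h)\in\CN_I$ for many $h$. For each basis vector $c$ of $\CN_I^\perp$, the map $c\cdot\bpsi_\bx$ is then constant on a set of large density. Lemma \ref{L:small} proves the claim.
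\end{proof}

\section{Degree lowering}\label{S:DL}

In this section we work under the assumptions of Theorem \ref{T:count}. Our starting point is the following result of Kuca.

\begin{theorem}[{\cite[Theorem 1.3 and Proposition 4.3]{Ku}}]\label{T:Kuca}
Suppose that $p_1,\ldots,p_\ell$ are pairwise linearly independent, or that they are nonzero and distinct and $\bv_1=\cdots=\bv_\ell$. Then there are $s\ge2$ and $c>0$ such that all $1$-bounded functions satisfy
\[
|\Lambda(f_0,\ldots,f_\ell)|\ll\min_{j\in[\ell]}\norm{f_j}^c_{U^s(\bv_j)}+p^{-c}.
\]
\end{theorem}

In the second case, all the directions of the box norm in \cite[Proposition 4.3]{Ku} are nonzero multiples of the common vector, so that norm is a Gowers norm. Quadratic independence implies that the polynomials are nonzero and distinct within each class. Thus Theorem \ref{T:Kuca} applies to our patterns.

We follow the scheme of \cite[Section 6]{Ku}, with quadratic functions in the role of eigenfunctions. For $T\subset[\ell]$, consider the following statement.

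\begin{quote}
$\mathrm S(T)$: Let $f_0,\ldots,f_\ell$ be $1$-bounded, with $f_j$ being $K$-quadratic along $\bv_j$ for $j\in T$. Suppose that $|\Lambda(f_0,\ldots,f_\ell)|\ge1/K$. Then there are many $\bx\in\F_p^D$ such that $f_0(\bx)\ne0$ and $\psi_{j,\bx}$ is $K^{O(1)}$-small for every $j\in T$.
\end{quote}

For $m\in[\ell]\setminus T$, a \emph{$(T,K)$-dual function at $m$} is a function of the form
\begin{equation}\label{E:dual}
F(\bx)=\E_{\theta}\E_n\overline{H_{\theta,n}(\bx)},\qquad H_{\theta,n}(\bx)=\prod_{\substack{0\le j\le\ell\\j\ne m}}f_{j,\theta}(\bx+\bv_jp_j(n)-\bv_mp_m(n)).
\end{equation}
Here $\theta$ runs over a finite set, the $f_{j,\theta}$ are $1$-bounded, and $f_{j,\theta}$ is $K$-quadratic along $\bv_j$ for $j\in T$. For any $f$, we have
\[
\langle f,F\rangle=\E_\theta\Lambda(f_{0,\theta},\ldots,f_{m-1,\theta},f,f_{m+1,\theta},\ldots,f_{\ell,\theta}).
\]

An \emph{eigenfunction} along $\bv$ is a $1$-bounded function $\chi$ with $\chi(\bx+t\bv)=\chi(\bx)e_p(\beta(\bx)t)$ for some $\beta:\F_p^D\to\F_p$. It is $1$-quadratic along $\bv$ with zero symbols.

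\begin{proposition}[Degree lowering]\label{P:DL}
Let $m\notin T$, and assume $\mathrm S(T\cup\{m\})$. If $F$ is a $(T,K)$-dual function at $m$ with $\norm F_2\ge1/K$, then $|\langle\chi,F\rangle|$ is large for some eigenfunction $\chi$ along $\bv_m$.
\end{proposition}

\begin{proof}
Write $\bv=\bv_m$. Since $\langle F,F\rangle$ is an average of values of $\Lambda$ with $F$ in position $m$, Theorem \ref{T:Kuca} shows that $\norm F_{U^s(\bv)}$ is large. We shall prove, for $s\ge3$, that $\norm F_{U^{s-1}(\bv)}$ is then large too. After iterating, $\norm F_{U^2(\bv)}$ is large, and we obtain $\chi$ by choosing a largest Fourier coefficient and a suitable phase on each line.

Let $r=s-3$. Let $\bz$ run over a complement of $\F_p\bv$ in $\F_p^D$, and put $F_\bz(t)=F(\bz+t\bv)$. For $h\in\F_p^r$, write $\sigma(h)=h_1+\cdots+h_r$.

\smallskip
\textbf{Step 1: the symbols satisfy a cube relation.}
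\smallskip

There is a set $B$ of many pairs $(\bz,h)$ for which $\norm{\Delta_hF_\bz}_{U^3}$ is large. For $(\bz,h)\in B$, Proposition \ref{P:inverse} gives a $K^{O(1)}$-quadratic $g_{\bz,h}$, with symbol $\psi_{\bz,h}$, such that
\begin{equation}\label{E:correlation}
\langle\Delta_hF_\bz,g_{\bz,h}\rangle\ge K^{-O(1)}.
\end{equation}
Outside $B$, let $g_{\bz,h}$ and $\psi_{\bz,h}$ be zero. Define $u_h(\bz+t\bv)=g_{\bz,h}(t)$. Then
\[
\E_{h,\bx}\Delta_{h_1\bv,\ldots,h_r\bv}F(\bx)\,\overline{u_h(\bx)}\ge K^{-O(1)}.
\]

We now carry out the dual-difference interchange of \cite{PP}. The derivative above is $\CC^rF(\bx+\sigma(h)\bv)$ times factors that each omit some $h_i$. Expand this one copy of $F$ by \eqref{E:dual}. Apply Lemma \ref{L:box} in $h$ for each fixed $(\bx,\theta,n)$, and then H\"older's inequality. After conjugating if necessary, we find that
\[
\Big|\E_{h^0,h^1}\E_{\theta,n,\bx}\prod_{\omega\in\{0,1\}^r}\CC^{|\omega|}\Big[H_{\theta,n}(\bx+\sigma(h^\omega)\bv)\,\CC^ru_{h^\omega}(\bx)\Big]\Big|\ge K^{-O(1)}.
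\]
For $r=0$ no inequality is needed. The average over $(n,\bx)$ equals $\Lambda(f'_0,\ldots,f'_\ell)$, where
\[
f'_m=\prod_\omega\CC^{|\omega|+r}u_{h^\omega},\qquad f'_j=\prod_\omega\CC^{|\omega|}f_{j,\theta}(\cdot+\sigma(h^\omega)\bv)\quad(j\ne m).
\]
For $j\in T\cup\{m\}$, the function $f_j'$ is $K^{O(1)}$-quadratic along $\bv_j$.

The function $f'_m$ vanishes on the line through $\bz$ unless $(\bz,h^0)\in B$. The points $\bx$ and $\bx+\bv p_m(n)$ lie on the same line, so we may set $f'_0$ to zero on those lines without changing $\Lambda$. Apply $\mathrm S(T\cup\{m\})$ for each of the many $(h^0,h^1,\theta)$ with $|\Lambda|$ large. We obtain many triples $(\bz,h^0,h^1)$ such that
\begin{equation}\label{E:cube}
(\bz,h^0)\in B\qquad\text{and}\qquad\sum_\omega(-1)^{|\omega|}\psi_{\bz,h^\omega}\text{ is $K^{O(1)}$-small.}
\end{equation}

\smallskip
\textbf{Step 2: removing the symbols.}
\smallskip

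For many $\bz$, there is an $h^1$ such that \eqref{E:cube} holds for many $h^0$. Fix such $\bz$ and $h^1$, and write $h=h^0$. For $\omega\ne0$, put
\[
\phi_\omega(h,a)=-(-1)^{|\omega|}\psi_{\bz,h^\omega}(a).
\]
This does not depend on $h_i$ when $\omega_i=1$. For $h$ satisfying \eqref{E:cube}, we have
\[
\psi_{\bz,h}(a)=\sum_{\omega\ne0}\phi_\omega(h,a)+\eta_h(a)
\]
with $\eta_h$ a $K^{O(1)}$-small map.

Write the variable in \eqref{E:correlation} as $a+t$, and expand $g_{\bz,h}(a+t)$ by Definition \ref{D:quad} and \eqref{E:split}. The pigeonhole principle gives $1$-bounded $b_h,b_h'$ with
\[
\E_{a,t}\Delta_hF_\bz(a+t)\,b_h(a)b'_h(t)\prod_{\omega\ne0}e_p(-\phi_\omega(h,a)t)\ge K^{-O(1)}.
\]
Set $b_h=b'_h=0$ for all other $h$, and average over $h$. Apart from $\CC^rF_\bz(\sigma(h)+a+t)$, every factor omits one of the $r+2$ variables $h_1,\ldots,h_r,a,t$. By Lemma \ref{L:box}, $\norm{F_\bz}_{U^{r+2}}$ is large. This holds for many $\bz$, and $r+2=s-1$, so $\norm F_{U^{s-1}(\bv)}$ is large.
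\end{proof}

\begin{corollary}\label{C:all}
The statement $\mathrm S(T)$ holds for every $T\subset[\ell]$.
\end{corollary}
\begin{proof}
For $T=[\ell]$, apply Proposition \ref{P:base} to the set where $|f_0\CA|\ge1/2K$. Now let $m\notin T$, and assume $\mathrm S(T\cup\{m\})$. We have $\Lambda(f_0,\ldots,f_\ell)=\langle f_m,F\rangle$ for a $(T,K)$-dual function $F$ at $m$, so $\norm F_2\ge1/K$. By Proposition \ref{P:DL}, we can replace $f_m$ by an eigenfunction and keep $|\Lambda|$ large. Applying $\mathrm S(T\cup\{m\})$ to the new tuple gives $\mathrm S(T)$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

For each fixed $n$, the vector $y+(n,\ldots,n^d)$ is uniformly distributed in $\F_p^d$. Hence
\[
\lin(f_0,\ldots,f_\ell)=\E_y\Lambda\big(f_0,f_1(\cdot+\bv_1L_1(y)),\ldots,f_\ell(\cdot+\bv_\ell L_\ell(y))\big).
\]
Let $\Lambda'$ be either $\lin$ or $\frac12(\Lambda-\lin)$, and let $m\in[\ell]$. We can translate all the functions simultaneously to undo the shift of $f_m$, and we can absorb signs into $f_0$. This shows that $\Lambda'(f_0,\ldots,f_\ell)=\langle f_m,F\rangle$ for an $(\emptyset,K)$-dual function $F$ at $m$ that does not depend on $f_m$. Proposition \ref{P:DL} and Corollary \ref{C:all} now give the following.

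\begin{lemma}\label{L:replace}
Under the assumptions of Theorem \ref{T:count}, suppose that $|\Lambda'(f_0,\ldots,f_\ell)|\ge1/K$ for $1$-bounded functions, and let $m\in[\ell]$. Then $f_m$ can be replaced by an eigenfunction along $\bv_m$ so that $|\Lambda'|$ remains large.
\end{lemma}

Replacing functions one at a time through their duals is the stashing argument of Manners \cite{Man}. Altman and Sawhney \cite{AS} applied it to a difference of counting operators, as we do here.

\begin{proof}[Proof of Theorem \ref{T:count}]
Let $K=p^c$, and suppose that $|\Lambda-\lin|\ge2/K$. After $\ell$ applications of Lemma \ref{L:replace}, the functions $f_1,\ldots,f_\ell$ are eigenfunctions, with frequencies $\beta_1,\ldots,\beta_\ell$, and $|\Lambda-\lin|$ is still large. For such functions,
\[
\Lambda-\lin=\E_\bx\prod_{j=0}^\ell f_j(\bx)\Big(\E_ne_p\Big(\sum_j\beta_j(\bx)p_j(n)\Big)-\E_ye_p\Big(\sum_j\beta_j(\bx)L_j(y)\Big)\Big).
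\]
If $\sum_j\beta_j(\bx)p_j=0$, both inner averages equal $1$. Otherwise the second vanishes and the first is $O(p^{-1/2})$. So $K^{-O(1)}\ll p^{-1/2}$, which is false for small $c$ and large $p$. Small primes are absorbed into $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:control}]
By Theorem \ref{T:count}, it is enough to bound $\delta=|\lin(f_0,\ldots,f_\ell)|$. We may assume that $K=2/\delta$ is at most $p^c$. Fix $j\in[\ell]$. Using Lemma \ref{L:replace}, replace $f_i$ by an eigenfunction for every $i\in[\ell]\setminus\{j\}$. Then
\[
\E_\bx\Big|\E_yf_j(\bx+\bv_jL_j(y))\,e_p\Big(\sum_{i\ne j}\beta_i(\bx)L_i(y)\Big)\Big|\ge K^{-O(1)}.
\]
The inner average is either zero or a Fourier coefficient of $t\mapsto f_j(\bx+t\bv_j)$. So the left side is at most $\norm{f_j}_{U^2(\bv_j)}$, which proves the first assertion.

For the converse, take $\alpha\ne0$ in $\CN\cap\bigcap_I\CN_I$. There are rationals $\beta_j$ and $\gamma_{Ij}$ with
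\[
\sum_j(\alpha_jp_j^2+\beta_jp_j)=0,\qquad\sum_{j\in I}\alpha_jp_j+\sum_{j\notin I}\gamma_{Ij}p_j=0\quad\text{for every class }I.
\]
Choose linear forms $\xi_I$ on $\F_p^D$ with $\xi_I(\bv_j)=1_{j\in I}$. For $j$ in the class $J$, put
\[
Q_j=\alpha_j\xi_J^2+\beta_j\xi_J+2\sum_{I\ne J}\gamma_{Ij}\xi_I\xi_J.
\]
The relations above give $\sum_j\big(Q_j(\bx+\bv_jp_j(n))-Q_j(\bx)\big)=0$. So $\Lambda=1$ for $f_j=e_p(Q_j)$ and $f_0=e_p(-\sum_jQ_j)$. When $\alpha_j\ne0$, the evaluation of Gauss sums gives $\norm{f_j}_{U^2(\bv_j)}=p^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounds}]
List the polynomials $P+Q$ with $(P,Q)\ne(0,0)$ as $p_1,\ldots,p_\ell$, each with its vector $\bw_i$. They are pairwise independent.

We check quadratic independence. Let $\alpha\in\CN\cap\bigcap_I\CN_I$. The spans belonging to different classes are independent, so $\sum_j\alpha_jp_j=0$. Thus, for each member of the lists, the $\alpha_j$ of the polynomials in which it occurs sum to zero. The pure squares therefore cancel, and
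\[
\sum_j\alpha_jp_j^2=2\sum_{P,Q\ne0}\alpha_{P+Q}PQ.
\]
Since $\alpha\in\CN$, the independence hypothesis forces these $\alpha_{P+Q}$ to vanish. The remaining coordinates of $\alpha$ then vanish too. So Theorem \ref{T:count} applies.

Let $A\subset\F_p^D$ have density $\delta$. For $B\subset\F_p^D$, define
\[
\rho_i^B(\bx)=\E\prod_{(P,Q)\ne(0,0)}1_B\big(\bx+\bw_i(s_P+t_Q)\big),
\]
where $s_0=t_0=0$ and the other $s_P,t_Q$ are independent and uniform in $\F_p$. Then
\[
\lin(1_A,\ldots,1_A)=\E_\bx1_A(\bx)\prod_{i=1}^k\rho_i^A(\bx).
\]

Put $k_i=(|\CP_i|+1)(|\CQ_i|+1)$, so that $\sum_i(k_i-1)=\ell$. In the average $\E1_B\rho_i^B$, shifting the variables lets us take $s_0,t_0$ uniform as well. Jensen's inequality, applied in the variables $s$, then $t$, then $\bx$, gives $\E1_B\rho_i^B\ge(\E1_B)^{k_i}$.

Apply this to $B_i=\{\bx\in A:\rho_i^A(\bx)<(\delta/2k)^{k_i-1}\}$. Since $\rho_i^{B_i}\le\rho_i^A$, the density of $B_i$ is at most $\delta/2k$. So at least half of $A$ lies outside every $B_i$, and
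\[
\lin(1_A,\ldots,1_A)\ge\frac\delta2\Big(\frac\delta{2k}\Big)^\ell.
\]
The terms with $n=0$ contribute at most $1/p$ to $\Lambda$. If $A$ contains no pattern with $n\ne0$, then Theorem \ref{T:count} gives $\delta^{\ell+1}\ll p^{-c}$, as required.
\end{proof}

\appendix
\section{Standard tools}\label{S:app}

We use the Weil bound in the form $|\E_ne_p(P(n))|\le(\deg P)p^{-1/2}$ for $1\le\deg P<p$. The first lemma follows from $r$ applications of the Cauchy--Schwarz inequality.

\begin{lemma}[Box inequality]\label{L:box}
Let $r\ge1$, and let $\Phi,B_1,\ldots,B_r$ be functions on a product of $r$ finite sets. Suppose that each $B_i$ is $1$-bounded and independent of the $i$-th variable. Then
\[
\Big|\E_h\Phi(h)\prod_{i=1}^rB_i(h)\Big|^{2^r}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^r}\CC^{|\omega|}\Phi(h^\omega).
\]
\end{lemma}

\begin{lemma}[Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa; see \cite{TV}]\label{L:BSG}
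Let $\Gamma_0$ be a finite subset of an abelian group with at least $|\Gamma_0|^3/K$ additive quadruples. Then some $\Gamma\subset\Gamma_0$ satisfies $|\Gamma|\ge K^{-O(1)}|\Gamma_0|$ and $|k\Gamma-k'\Gamma|\le K^{O(k+k')}|\Gamma|$ for all $k,k'\ge1$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 6.1]{Go}}]\label{L:Gowers}
Let $f:\F_p\to\C$ be $1$-bounded, and let $B\subset\F_p$ and $\phi:B\to\F_p$. If $\sum_{a\in B}|\widehat{\Delta_af}(\phi(a))|^2\ge\delta p$, then the graph of $\phi$ contains at least $\delta^4p^3$ additive quadruples.
\end{lemma}

\end{document}
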